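\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\one}{\mathbf{1}}

\title{Integrability and exact free energy of the lattice model from Teichm\"uller TQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional lattice model whose cube weight is the tetrahedral weight of Teichm\"uller TQFT. We prove that its layer transfer matrices form a commuting family of normal operators with nontrivial spectral parameters. No invertibility or nondegeneracy is assumed. For every $\bb>0$ we also prove that the logarithm of the partition function per site is exactly $-(\bb+\bb^{-1})^2/2\pi$ times the hyperbolic volume of the tetrahedron.
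\end{abstract}

\section{Introduction}

Zamolodchikov's tetrahedron equation \cite{Z} is the standard route to solvable lattice models in three dimensions. One hopes to obtain from a solution a commuting family of layer transfer matrices, and from that family the free energy. Both steps usually rest on further assumptions, especially when the spins are continuous and the weights are complex.

Shim, Sun, Wang and Yagi \cite{SSWY} showed that Teichm\"uller TQFT \cite{AK,AK2} solves a bicolored variant of the tetrahedron equation. Their parameters are gauge parameters, and their integrability criterion needs two invertibility hypotheses and a nondegenerate spectrum. Yagi \cite{Y} then showed that the weight of a single tetrahedron, in the edge formulation of the theory, solves the tetrahedron equation itself, with the dihedral angles as spectral parameters. The passage from there to commuting transfer matrices still requires an auxiliary operator to be invertible.

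In this work we prove that the model defined by this weight is integrable, and we solve it. On every finite torus, its layer transfer matrices commute with one another and with their adjoints. For all $\bb>0$ and all dihedral angles $\alpha=(\alpha_1,\alpha_2,\alpha_3)$, the logarithm of the partition function per site, which we call the free energy, is
\begin{equation}
  \label{eq:main}
  -\frac{(\bb+\bb^{-1})^2}{2\pi}\Vol(\alpha)\,,
  \qquad
  \Vol(\alpha)=\sum_{k=1}^3\Lambda(\alpha_k)\,,
  \qquad
  \Lambda(\theta)=-\int_0^\theta\log|2\sin t|\,dt\,.
\end{equation}
Here $\Vol(\alpha)$ is the volume of the ideal hyperbolic tetrahedron. Thus a decay rate of the form conjectured in \cite{AK} for knot complements as $\bb\to0$ is exact for this lattice at every $\bb>0$.

The proofs rest on three observations:
\begin{itemize}
\item The Fourier coefficients of a weight times a conjugate weight split into three factors. This makes every transfer matrix commute with the adjoint of every other, and Fuglede's theorem removes the adjoint.
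\item The difference between \eqref{eq:main} and the free energy is a nonnegative superharmonic function of the shape parameter of the tetrahedron.
\item A $2$--$3$ move on large tetrahedral regions forces this difference either to vanish or to be visible at leading order for thin tetrahedra. A Gaussian trial state excludes the second possibility.
\end{itemize}

The closest earlier results on free energies are those of Baxter \cite{B} and Bazhanov and Baxter \cite{BB} for models with finitely many spin states, and those announced by Bazhanov, Kashaev, Mangazeev and Sergeev \cite{BKMS} for models with four quantum dilogarithms per cube. The formulas of \cite{BKMS} also consist of Lobachevsky functions, with $\bb$ entering only through a prefactor. These works solve functional relations for the infinite lattice, obtained from symmetry and factorization properties. We instead prove matching upper and lower bounds, assuming nothing about the limit.

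In section~\ref{sec:model} we define the model and derive the local identities that we need.

In section~\ref{sec:int} we prove integrability (Theorem~\ref{thm:comm} and Proposition~\ref{prop:span}).

In section~\ref{sec:free} we prove \eqref{eq:main} (Theorem~\ref{thm:free}).

\section{The lattice model}
\label{sec:model}

In this section and the next, either $\bb>0$, or $|\bb|=1$ and $\Re\bb>0$. We put $Q=\bb+\bb^{-1}$ and $c_\bb=iQ/2$. The symbol $\doteq$ denotes equality up to a constant of modulus one, which may depend on the angles.

\subsection{The tetrahedral weight}

We use the following properties of Faddeev's quantum dilogarithm $\Phi=\Phi_\bb$ \cite{FKV,AK}. It is meromorphic. Its only zero and pole in $|\Im x|\le Q/2$ are a simple zero at $-c_\bb$ and a simple pole at $c_\bb$. It tends to $1$ as $\Re x\to-\infty$, uniformly in horizontal strips, and
\begin{equation}
  \label{eq:Phi}
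  \overline{\Phi(x)}\,\Phi(\bar x)=1\,,\qquad
  \Phi(x)\Phi(-x)\doteq e^{\pi ix^2}\,,\qquad
  \frac{\Phi(x-i\bb^{\pm1}/2)}{\Phi(x+i\bb^{\pm1}/2)}=1+e^{2\pi\bb^{\pm1}x}\,.
\end{equation}
If $[\pp,\qq]=1/2\pi i$, then
\begin{equation}
  \label{eq:pent}
  \Phi(\pp)\Phi(\qq)=\Phi(\qq)\Phi(\pp+\qq)\Phi(\pp)\,.
\end{equation}
Put $\varphi(x)=\Phi(x-c_\bb)^{-1}$. There is a phase $c_0$ such that
\begin{gather}
  \label{eq:Ram}
  \int_\R\frac{\Phi(t+x)}{\Phi(t+y)}e^{2\pi izt}\,dt
  =\frac{e^{-2\pi iz(x-c_\bb)}\,\Phi(y-x-z+c_\bb)}{c_0\,\Phi(y-x+c_\bb)\,\Phi(-z-c_\bb)}\,,\\
  \label{eq:FT}
  \int_\R\varphi(t+ia_1)e^{2\pi a_3t+\pi it^2+2\pi ity}\,dt
  =c_0e^{-\pi ia_1(a_1+2a_3)}\frac{e^{2\pi a_1y}}{\Phi(y-ia_1-ia_3)}\,.
\end{gather}
The first formula holds for $\Im x<Q/2$, $\Im y>-Q/2$ and $\Im(y-x)<\Im z<0$. The second holds for real $y$ and $a_1,a_3>0$ with $a_1+a_3<Q/2$. By \eqref{eq:Phi}, $(\log\Phi)'(x)-2\pi i\max(\Re x,0)$ is bounded near the real axis. Hence, uniformly in $x\in\R$,
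\begin{equation}
  \label{eq:small}
  \log|\Phi(x-i\eta)|=2\pi\eta\max(x,0)+O(\eta)\qquad(\eta\downarrow0)\,.
\end{equation}

Let $V=\{v\in\R^3\mid v_1+v_2+v_3=0\}$ and $V_\Z=V\cap\Z^3$. For $s\in\R^3$, $v,v'\in V$ and $n\in V_\Z$, put
\[
  \delta s=(s_2-s_3,\,s_3-s_1,\,s_1-s_2)\,,\qquad
  v\wedge v'=v_3v_1'-v_1v_3'\,,\qquad
  \chi(n)=(-1)^{n_1n_3}\,.
\]
Then
\begin{equation}
  \label{eq:wedge}
  \delta s\wedge v=\sum_ks_kv_k\,,\qquad
  \chi(n)=(-1)^{n_2}\prod_ke^{-\pi in_k^2/2}\,.
\end{equation}

Given positive angles with $\alpha_1+\alpha_2+\alpha_3=\pi$, set $a_k=Q\alpha_k/2\pi$ and
\begin{equation}
  \label{eq:g}
  \psi_\alpha(x)=\varphi(x+ia_1)e^{2\pi a_3x}\,,\qquad
  g_\alpha(v)=\sum_{m\in\Z}\psi_\alpha(v_1+m)e^{-\pi iv_3(v_1+2m)}\,.
\end{equation}
The function $\psi_\alpha$ is a Schwartz function, and by \eqref{eq:FT} it is the function $\tilde\psi'_{a,c}$ of \cite{AK,SSWY} up to a phase. Let $s_k$ be the sum of the spins on the two opposite edges of a tetrahedron that have angle $\alpha_k$. Up to a phase, the tetrahedral weight of \cite{AK2} is $g_\alpha(\delta s)$. The function $g_\alpha$ is smooth and bounded, and
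\begin{equation}
  \label{eq:qp}
  g_\alpha(v+n)=\chi(n)e^{\pi i\,v\wedge n}g_\alpha(v)\,,\qquad n\in V_\Z\,.
\end{equation}

Complex angles amount to a \emph{twist} $u\in V$. Put $g_{\alpha,u}(v)=e^{\pi i\,v\wedge u}g_\alpha(v+u)$ and $\zeta=u+ia$. Define $G_\zeta$ by the sum in \eqref{eq:g}, with $\varphi(x+\zeta_1)e^{-2\pi i\zeta_3x}$ in place of $\psi_\alpha(x)$. Then $G_\zeta$ is holomorphic on $\{\sum\zeta_k=c_\bb,\ \Im\zeta_k>0\}$, and
\begin{equation}
  \label{eq:hol}
  G_\zeta=e^{-2\pi a_3u_1+\pi iu_1u_3}\,g_{\alpha,u}\,.
\end{equation}

\subsection{Local identities}

\begin{lemma}
  \label{lem:prod}
  For any angles $\alpha$, $\alpha'$,
  \begin{equation}
    \label{eq:prod}
    g_\alpha(v)\overline{g_{\alpha'}(v')}
    =\sum_{n\in V_\Z}\chi(n)A(v-v'+n)\,e^{\pi i(n\wedge(v+v')+v\wedge v')}\,,
  \end{equation}
  where $A$ is a Schwartz function on $V$ of the form $A(w)=A_1(w_1)A_2(w_2)A_3(w_3)$. If $\alpha=\alpha'$, then $A(0)>0$ and
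  \begin{equation}
    \label{eq:A}
    A(w)\doteq\prod_k\varphi(w_k+2ia_k)\,e^{2\pi(Q/4-a_k)w_k+\pi iw_k^2/2}\,.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $A(w)=\int\psi_\alpha(t+w_1/2)\overline{\psi_{\alpha'}(t-w_1/2)}e^{-2\pi iw_3t}dt$. In the double sum on the left of \eqref{eq:prod}, fix $n_1=m-m'$ and apply Poisson summation in $m'$, with dual index $n_3$. This gives \eqref{eq:prod}.

  Now use \eqref{eq:Ram} with $x=c_\bb-ia_1'-w_1/2$, $y=ia_1-c_\bb+w_1/2$ and $z=-w_3-ia_3-ia_3'$, and apply the inversion relation to the numerator. Since $w_2^2-w_1w_3=\frac12\sum w_k^2$, we get
  \[
    A(w)\doteq e^{2\pi(a_3w_1+(Q/2-a_2-a_2')w_2+a_1'w_3)}
    \prod_k\varphi(w_k+ia_k+ia_k')e^{\pi iw_k^2/2}\,.
  \]
  For $\alpha=\alpha'$, add $2\pi(a_2-Q/4)\sum w_k=0$ to the exponent.
\end{proof}

The function \eqref{eq:A} is the tetrahedral weight of Kashaev, Luo and Vartanov \cite{KLV}, who also use this integral for it.

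Lemma~\ref{lem:prod} contains the special cases of tetrahedral symmetry and of the $2$--$3$ move \cite{AK2} that we need. Let $\tilde g_\alpha$ be the sum \eqref{eq:g} with $(-1)^m$ inserted, so that
\[
  \tilde g_\alpha(v)=e^{\pi iv_1/2}g_\alpha\bigl(v+(0,-\tfrac12,\tfrac12)\bigr)\,.
\]
Write $\iota(\theta)=(\theta,\frac{\pi-\theta}2,\frac{\pi-\theta}2)$. Take ten spins $x_{ij}=x_{ji}$ with $0\le i<j\le4$, and read $k\in\{1,2,3\}$ cyclically. Put $s_k=x_{0k}+x_{k+1,k+2}$ and $s_k'=x_{4k}+x_{k+1,k+2}$. When all $\alpha_k<\pi/2$, define
\begin{gather*}
  B_4=g_\alpha(\delta s)\,,\qquad B_0=\overline{g_\alpha(\delta s')}\,,\\
  B_k=g_{\iota(2\alpha_k)}\bigl(\delta(x_{04}+x_{k+1,k+2},\ x_{0,k+1}+x_{4,k+2},\ x_{0,k+2}+x_{4,k+1})\bigr)\,,
\end{gather*}
except that $\tilde g$ replaces $g$ in $B_2$.

\begin{lemma}
  \label{lem:local}
  (a) $g_{(\alpha_2,\alpha_3,\alpha_1)}(v_2,v_3,v_1)\doteq\tilde g_\alpha(v)$.

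  (b) If all $\alpha_k<\pi/2$, then $B_0B_4\doteq\int_0^1B_1B_2B_3\,dx_{04}$.
\end{lemma}

\begin{proof}
  (a) Take $\alpha=\alpha'$ in \eqref{eq:prod}. The cyclic permutation preserves $\wedge$, and it preserves $A$ by \eqref{eq:A} and $A(0)>0$. It multiplies $\chi(n)$ by $(-1)^{n_1}$. Replacing $g$ by $\tilde g$ has the same effect. So the two functions give the same product \eqref{eq:prod}, and they differ by a constant phase.

  (b) Put $d=\delta(s-s')$ and $t_k=(s_k+s_k'-d_k)/2$. By \eqref{eq:wedge}, \eqref{eq:prod} and \eqref{eq:A},
  \[
    B_0B_4\doteq\sum_{n_1+n_2+n_3=0}(-1)^{n_2}\prod_k\psi_{\iota(2\alpha_k)}(d_k+n_k)e^{-\pi it_k(d_k+2n_k)}\,.
  \]
  The argument of $B_k$ has $v_1=d_k$ and $v_3=t_k+y$, where $y=x_{04}-\frac12\sum_{j=1}^3(x_{0j}+x_{4j})$. As $\sum d_k=0$, the integral over $x_{04}$ imposes $\sum n_k=0$.
\end{proof}

\subsection{Partition functions}

Place a real spin $x_q$ at each site $q\in\Z^3$. Let $\one=(1,1,1)$, and give the unit cube with lowest corner $r$ the weight $g_\alpha(v_r(x))$, where
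\begin{equation}
  v_r(x)=\delta s\,,\qquad s_k=x_{r+e_k}+x_{r+\one-e_k}\,.
\end{equation}
Up to the choice of axes, this is the interaction-round-a-cube model of \cite{Y}. With $b_k=\one-2e_k$, a cube with center $c$ uses the six sites $c\pm b_k/2$. Each site is used by six cubes.

Let $\Omega$ be a finite set of cubes. A site is \emph{interior} if all six of its cubes lie in $\Omega$. The other sites used by $\Omega$ are \emph{boundary} sites. The partition function $Z_\Omega$ is the integral of $\prod_{r\in\Omega}g_\alpha(v_r(x))$ over the interior spins, each in $[0,1]$. We write $\|Z_\Omega\|_\infty$ for the supremum of $|Z_\Omega|$ over the boundary spins.

\begin{lemma}
  \label{lem:gauge}
  The integrand has period $1$ in each interior spin, and $|Z_\Omega|$ has period $1$ in each boundary spin. For $u\in V$ and a real linear form $\lambda$, replacing $g_\alpha(v)$ by $e^{i\lambda(v)}g_\alpha(v+u)$ does not change $\|Z_\Omega\|_\infty$.
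\end{lemma}

\begin{proof}
  Let $1_q$ be the indicator function of a site. By \eqref{eq:wedge},
  \[
    \sum_{r\in\Z^3}v_r(1_q)\wedge v_r(x)
    =\sum_k\sum_{\pm,\pm}\bigl(x_{q\pm b_k/2\pm b_{k+1}/2}-x_{q\pm b_k/2\pm b_{k+2}/2}\bigr)=0\,.
  \]
  By \eqref{eq:qp}, adding $1$ to $x_q$ therefore multiplies the integrand by a phase independent of the interior spins. If $q$ is interior, this phase is a product of six signs that cancel in pairs.

  The $b_k$ are linearly independent, so there is a quadratic form $\theta$ on $\Z^3$ with $v_r(\theta)=u$ for all $r$. Shifting the spins by $\theta$ removes $u$. Finally, $\sum_{r\in\Omega}v_r(x)$ involves no interior spin, because $\delta\one=0$.
\end{proof}

\section{Integrability}
\label{sec:int}

\subsection{Layer transfer matrices}

Let $\Gamma\subset\Z^2$ be any sublattice of finite index, and let $P=\Z^2/\Gamma$. Consider a $\Gamma$-periodic layer of cubes perpendicular to $e_3$, with spins $x$ on its top and $y$ on its bottom. The cube $p$ has $v_p=(\partial x+\partial'y)_p$, where, in terms of the shifts $(t_jx)_p=x_{p+e_j}$,
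\begin{equation}
  \label{eq:dd}
  \partial=(t_1-1,\ 1-t_2,\ t_2-t_1)\,,\qquad
  \partial'=-(t_2\partial_1,\ t_1\partial_2,\ \partial_3)\,.
\end{equation}
For $u\in V^P$, the \emph{layer transfer matrix} $T(\alpha,u)$ is the Hilbert--Schmidt operator on $L^2([0,1]^P)$ with kernel
\begin{equation}
  T(x,y)=\prod_{p\in P}g_{\alpha,u_p}\bigl((\partial x+\partial'y)_p\bigr)\,.
\end{equation}

We say that $u$ comes from \emph{line parameters} $\rho$ if $u_p=\delta(\rho^1_p,\rho^2_p,\rho^3_p)$ with $t_1\rho^1=\rho^1$ and $t_2\rho^2=\rho^2$. Thus $\rho^k$ is attached to the lines of cubes parallel to $e_k$. Constant twists are of this form, and so are sums of twists that each depend on one coordinate.

Layers perpendicular to $e_1$ or $e_2$ are obtained by permuting the indices cyclically. The next theorem and its proof apply to them as well.

\subsection{Commutativity}

\begin{theorem}
  \label{thm:comm}
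  Let $T=T(\alpha,\delta\rho)$ and $T'=T(\alpha',\delta\rho')$, where the angles are arbitrary and $\rho$, $\rho'$ are line parameters with $\rho^3=\rho'^3$. Then
  \[
    TT'^*=T'^*T\,,\qquad TT'=T'T\,.
  \]
  With the weights $G_{ia+\delta\rho_p}$, the second relation also holds for complex line parameters, as long as every cube has positive angles.
\end{theorem}

\begin{proof}
  Put $\langle v,v'\rangle=\sum_pv_p\wedge v'_p$. Call a function on $\Z^2$ \emph{quasiperiodic} if its differences are $\Gamma$-periodic. For periodic $x$, \eqref{eq:wedge} gives
  \begin{align*}
    \langle\partial x,v\rangle&=\sum_px_p\,(t_2^{-1}v_1+t_1^{-1}v_2+v_3)_p\,,\\
    \langle\partial'x,v\rangle&=\sum_px_{p+e_1+e_2}\,(t_2v_1+t_1v_2+v_3)_p\,.
  \end{align*}
  Substituting \eqref{eq:dd}, we find for quasiperiodic $h$ that
  \begin{equation}
    \label{eq:orth}
    \langle\partial x,\partial'h\rangle=\langle\partial'x,\partial h\rangle=0\,,\qquad
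    \langle\partial'x,\partial'h\rangle=-\langle\partial x,\partial h\rangle\,.
  \end{equation}
  The twisted form of \eqref{eq:prod} is, with $w=v-v'+n$,
  \[
    g_{\alpha,u}(v)\overline{g_{\alpha',u'}(v')}
    =\sum_n\chi(n)A(w+u-u')\,e^{\pi i(n\wedge(v+v')+v\wedge v'+w\wedge(u+u')+u\wedge u')}\,.
  \]

  Insert this at each cube of $\int T(x,y)\overline{T'(x',y)}\,dy$. All sums converge absolutely. By \eqref{eq:orth}, $y$ appears only through $e^{2\pi i\langle n,\partial'y\rangle}$, so the integral imposes $t_2n_1+t_1n_2+n_3=0$. Together with $n_1+n_2+n_3=0$, this says that $n$ is a closed $1$-cochain on the triangular lattice. Thus $n=\partial h$ for an integer quasiperiodic function $h$, unique up to a constant. With $d=x-x'+h$, the kernel of $TT'^*$ is
  \begin{equation}
    \label{eq:kernel}
    \sum_he^{\pi i(\langle\partial h,\partial(x+x')\rangle+\langle\partial x,\partial x'\rangle+\langle u,u'\rangle)}
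    \Bigl[e^{\pi i\langle\partial d,u+u'\rangle}\prod_p\chi\bigl((\partial h)_p\bigr)A\bigl((\partial d+u-u')_p\bigr)\Bigr]\,.
  \end{equation}
  In the kernel $\int\overline{T'(z,x)}T(z,x')\,dz$ of $T'^*T$, the same computation imposes $n=-\partial'h$. By \eqref{eq:orth}, the result is \eqref{eq:kernel} with $\partial$ replaced by $-\partial'$ inside the square bracket.

  This replacement does not change the bracket. Indeed, both $\chi$ and $A$ are products of functions of single components. By \eqref{eq:dd}, the replacement translates the first component by $e_2$ and the second by $e_1$. The first and second components of $u-u'$ are $\rho^2-\rho'^2$ and $\rho'^1-\rho^1$, which are invariant under these translations. So the factors in the product over $p$ are merely permuted. Also, $(\partial+\partial')d=(t_1-1)(t_2-1)d\cdot\delta e_3$, and hence
  \[
    \langle(\partial+\partial')d,u\rangle=\sum_p\bigl((t_1-1)(t_2-1)d\bigr)_p(\rho^1_p-\rho^2_p)=0\,.
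  \]
  The same holds for $u'$. This proves $TT'^*=T'^*T$.

  In particular, $T'$ is normal. Fuglede's theorem \cite{F} states that a bounded operator commuting with a normal operator commutes with its adjoint. Hence $TT'=T'T$. By \eqref{eq:hol}, this relation continues analytically to complex line parameters, whose domain is convex.
\end{proof}

\subsection{Spectral parameters}

By Theorem~\ref{thm:comm}, the operators $T(\alpha,u)$ with constant twist have a common orthonormal eigenbasis. They are compact, so every nonzero joint eigenvalue has finite multiplicity. The parameters cannot be removed by rescaling or conjugation:

\begin{proposition}
  \label{prop:span}
  If $e_1\notin\Gamma$, the operators $T(\alpha,u)$ with constant twist span an infinite-dimensional space.
\end{proposition}

\begin{proof}
  Let $T_\zeta$ be the kernel built from $G_\zeta$, and suppose that the span is finite-dimensional. Then there are finitely many points $(x^j,y^j)$ such that each value $T_\zeta(x,y)$ is a combination of the $T_\zeta(x^j,y^j)$ with coefficients independent of $\zeta$.

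  For fixed $\zeta_3$, the weight $G_\zeta(v)$ continues meromorphically in $\zeta_1$ across the real axis, where its poles are $-v_1+\Z$. At any other real $\zeta_1$ it is a nonzero Fourier series in $\zeta_3$, up to a nonvanishing factor. So for generic $\zeta_3$, the function $T_\zeta(x,y)$ has a pole at $\zeta_1=-v_{p,1}(x,y)$. These points fill an interval as $(x,y)$ varies, whereas the real poles of the $T_\zeta(x^j,y^j)$ lie in a fixed countable set. This is a contradiction.
\end{proof}

\section{The free energy}
\label{sec:free}

From now on $\bb>0$, and we put $\kappa=Q^2/2\pi$. Let $Z_{L,M,N}(\alpha,u)$ be the partition function of the periodic $L\times M\times N$ lattice with weight $g_{\alpha,u}$. We write $\Gamma\to\infty$ when the length of the shortest nonzero vector of $\Gamma$ tends to infinity.

\begin{theorem}
  \label{thm:free}
  For all $\bb>0$ and all angles $\alpha$, each of the following equals $-\kappa\Vol(\alpha)$:
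  \begin{enumerate}
  \item[(i)] $\lim|\Omega|^{-1}\log\|Z_\Omega\|$, over boxes $\Omega$ whose three sides tend to infinity, where the norm is the supremum or the $L^2$ norm in the boundary spins;
  \item[(ii)] $\lim|P|^{-1}\log\sup_{u\in V}\|T(\alpha,u)\|$, as $\Gamma\to\infty$ through sublattices of prime index;
  \item[(iii)] $\limsup\,(LMN)^{-1}\log\sup_{u\in V}|Z_{L,M,N}(\alpha,u)|$, as $L,M,N\to\infty$.
  \end{enumerate}
\end{theorem}

\subsection{Thermodynamic limit}

Let $\square_n$ be the box of side $n$, and define
\[
  f(\alpha)=\inf_nn^{-3}\log\|Z_{\square_n}\|_\infty\in[-\infty,\infty)\,.
\]
We will also use the norm $\|Z_\Omega\|_*=\sup_k|\int Z_\Omega(x)e^{ik\cdot x}dx|$, where $k$ is real and each boundary spin ranges over $[0,1]$. Note that $\|\cdot\|_*\le\|\cdot\|_2\le\|\cdot\|_\infty$.

Let $\Omega^+$ be the set of cubes that use a site used by $\Omega$. A sequence of sets is \emph{van Hove} if $|\Omega\,\triangle\,(\Omega+e_k)|=o(|\Omega|)$ for each $k$. We call it \emph{regular} if, in addition, $\Omega^+\subset\Theta$ for a van Hove sequence $\Theta$ such that $|\Theta|=O(|\Omega|)$ and each $\Theta$ tiles $\Z^3$ by translations.

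The boxes in (i) are regular, and so are the tetrahedra
\[
  \Delta_n=\{r\in\Z_{\ge0}^3\mid r_1+r_2+r_3\le n-2\}\,.
\]
So are the prisms $F_\Gamma\times[0,n)$ as $\Gamma,n\to\infty$, where $F_\Gamma$ is the fundamental parallelogram of a reduced basis of $\Gamma$.

\begin{lemma}
  \label{lem:limit}
  Along a regular sequence, $|\Omega|^{-1}\log\|Z_\Omega\|\to f(\alpha)$ for each of the three norms. Moreover, for layers in any of the three directions,
  \begin{equation}
    \label{eq:Tupper}
    \limsup_{\Gamma\to\infty}|P|^{-1}\log\sup_{u\in V}\|T(\alpha,u)\|\le f(\alpha)\,.
  \end{equation}
\end{lemma}

\begin{proof}
  The quantity $\|Z_\Omega\|_\infty$ is submultiplicative under disjoint unions. Fill $\Omega$ with a grid of copies of $\square_n$, and bound each remaining weight by $\|g_\alpha\|_\infty$. This shows that the upper limit is at most $f$.

  For the lower limit we may assume that $f$ is finite. Filling a large box with copies of $\Theta$ gives $\|Z_\Theta\|_\infty\ge e^{f|\Theta|}$. The weight of a cube is smooth on $[0,1]^6$, so there it is the Fourier transform of an integrable function, of $L^1$ norm $C$ say. Expand the weights in $\Omega^+\setminus\Omega$ in this way. All sites of $\Omega$ are interior to $\Omega^+$, so
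  \[
    e^{f|\Theta|}\le\|Z_{\Theta\setminus\Omega^+}\|_\infty\,C^{|\Omega^+\setminus\Omega|}\,\|Z_\Omega\|_*\,.
  \]
  The grid argument bounds the first factor by $e^{f|\Theta\setminus\Omega|+o(|\Omega|)}$, and the first claim follows.

  The kernel of $T^n$ is obtained from the twisted partition function of $F_\Gamma\times[0,n)$ by identifying and integrating boundary spins. Since $T$ is normal, Lemma~\ref{lem:gauge} gives
  \[
    \|T\|^n=\|T^n\|\le\|Z_{F_\Gamma\times[0,n)}\|_\infty\,,
  \]
  which implies \eqref{eq:Tupper}.
\end{proof}

\subsection{A lower bound for thin tetrahedra}

\begin{proposition}
  \label{prop:thin}
  As $\epsilon\to0$, we have $f(\iota(\epsilon))\ge-(\kappa+o(1))\,\epsilon\log(1/\epsilon)$.
\end{proposition}

We prove this on a lattice whose period $L$ in the direction $e_1$ is of order $1/\epsilon$. Let $L\ge3$ be odd, let $M\ge2$ be coprime to $L$, and impose the periods $Le_1$ and $M(e_2+e_3)$. Call the $L$ spins at the sites $(\,\cdot\,,m,n)$ a \emph{chain}, with label $k=m+n\in\Z/2M\Z$. The chains with $n-m\in\{0,1\}$ form a configuration $x=(x^k_l)$.

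A row of $L$ cubes parallel to $e_1$ joins a chain $x^k$ to the next chain $x^k+d$ with the same label. With $\nabla d_l=d_{l+1}-d_l$, its $l$-th cube has
\[
  v_1=\nabla d_l\,,\qquad v_3=y^k_l(x)-d_{l+1}\,,\qquad
  y^k_l(x):=x^{k-1}_{l+1}+x^{k+1}_l-x^k_l-x^k_{l+1}\,.
\]
Let $R_k$ be the operator on $L^2([0,1]^{2LM})$ that acts on the $k$-th chain with kernel $\prod_lG_\zeta(v)$. The diagonal transfer matrix
\[
  \mathcal T=\prod_{k\text{ even}}R_k\prod_{k\text{ odd}}R_k
\]
has a bounded kernel. For $N\ge2$, $\Tr\mathcal T^N$ is the partition function with the further period $N(e_3-e_2)$.

The next lemma expresses $R_k$ through canonical operators, by which we mean real linear combinations of positions and momenta on some $L^2(\R^n)$. Constants $C$ below depend only on $\bb$.

\begin{lemma}
  \label{lem:weyl}
  There are canonical operators $h^k_l$, $1\le l\le L$, and a Gaussian unit vector $\Psi$ with the following properties:
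  \begin{enumerate}
  \item[(a)] $[h^k_j,h^k_l]=\sgn(l-j)/2\pi i$.
  \item[(b)] In the state $\Psi$, each $h^k_l$ has mean zero and variance at most $(\log L)/2\pi^2+C$.
  \item[(c)] The spectral radius of $\mathcal T$ is at least that of the same product of the operators
    \begin{equation}
      \label{eq:Rk}
      \hat R_k(\zeta_1)=\int_{\sum s_l=0}\ \prod_l\varphi(s_l+\zeta_1)e^{\pi is_l^2/2}\;e^{2\pi i\sum_ls_lh^k_l}\;ds_1\dotsm ds_{L-1}\,.
    \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  The integer form $\omega(x,d)=\sum_{k,l}y^k_l(x)\nabla d^k_l$ is antisymmetric. Its symbol at the mode $e^{i(l\theta+k\theta')}$ vanishes exactly when $\theta=0$, $\theta'=0$ or $\theta=\theta'$. Since $\gcd(L,2M)=1$, its kernel $K$ consists of the sums of a function of $k$ and a function of $l$.

  Extend $F\in L^2([0,1]^{2LM})$ to $\R^{2LM}$ by $F(x+1_q)=-e^{-\pi i\omega(x,1_q)}F(x)$. The unitary operators $(W(d)F)(x)=e^{-\pi i\omega(x,d)}F(x+d)$ preserve this condition, and
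  \begin{equation}
    \label{eq:Weyl}
    W(d)W(d')=e^{-\pi i\omega(d,d')}W(d+d')\,.
  \end{equation}
  The lattice $K\cap\Z^{2LM}$ is generated by the indicators of the sets of constant $k$ or constant $l$. Each such set is a cycle in the graph defined by $\omega$. Translating $F$ by its indicator gives one sign per vertex and one per edge, so $F$ is unchanged. Hence the space $\mathcal H$ of $K$-invariant vectors is nonzero.

  By \eqref{eq:g}, $(R_kF)(x)$ is the integral over a unit cube in $d$ of $\sum_{m\in\Z^L}I(d,m)$, where
  \[
    I(d,m)=F(x+d)\prod_l\varphi(\nabla d_l+m_l+\zeta_1)\,e^{-2\pi i\zeta_3m_l-\pi i(y^k_l-d_{l+1})(\nabla d_l+2m_l)}\,.
  \]
  The extension rule gives $I(d+j,m)=I(d,m+\nabla j)$ for $j\in\Z^L$. For $F\in\mathcal H$, adding a constant $t$ to $d$ multiplies $I$ by $e^{2\pi it\sum m_l}$. So only the terms $m=\nabla j$ contribute, and they unfold the integral. Put $s=\nabla d$ and use $\sum d_{l+1}s_l=\frac12\sum s_l^2$. We find that $R_k|_{\mathcal H}$ is given by \eqref{eq:Rk}, with $W(d)$ in place of $e^{2\pi i\sum s_lh^k_l}$.

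  Now take $2M$ independent families of canonical operators $\beta^k_1,\dots,\beta^k_{2L}$ with
  \[
    [\beta^k_j,\beta^k_l]=J_{jl}/4\pi i\,,\qquad J_{jl}=\sgn(l-j)\,.
  \]
  Let $\Psi$ be the centered Gaussian vector in which each family has covariance $|J|/8\pi$. The matrix $J$ is skew-circulant, with eigenvalues $i\cot\frac{(2j-1)\pi}{4L}$ for $1\le j\le2L$. So the diagonal entries of $|J|$ are equal, and they are at most $\frac2\pi\log L+C$.

  The operators $\tilde h^k_l=\beta^k_{2l}-\beta^{k+1}_{2l-1}$ therefore satisfy (a) and (b). Their remaining nonzero commutators are
  \[
    [\tilde h^{k+1}_j,\tilde h^k_l]=-\sgn(2l-2j-1)/4\pi i\,.
  \]
  It follows that the average of $\tilde h^k_l$ over $k$ commutes with all of them. Let $h^k_l$ be $\tilde h^k_l$ minus this average. The commutators are unchanged, and by cyclic symmetry in $k$ the variances do not increase.

  For $s=\nabla d$ we have
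  \[
    \sum_j\sgn(l-j)s_j=d_l+d_{l+1}-2d_1\,,\qquad
    \sum_j\sgn(2l-2j-1)s_j=2(d_l-d_1)\,.
  \]
  So the operators $\exp(2\pi i\sum\nabla d^k_l\,h^k_l)$ obey \eqref{eq:Weyl}, and they equal $1$ for $d\in K$. By the Stone--von Neumann theorem, this representation and the one on $\mathcal H$ are multiples of the same irreducible representation. This proves (c).
\end{proof}

Next we show that $\hat R_k$ becomes a multiple of a unitary operator as $\alpha_1\to0$. The argument uses the addition law of the quantum exponential function \cite{W}, and the result resembles the quantum geometric R-matrix of \cite{ILP}. Fix $0<\sigma<LQ/2$, and for $0<\Im S\le\sigma$ put
\begin{equation}
  \label{eq:X}
  X_k(S)=c\,S\,e^{\pi QS/2-S^2-\pi i(1-1/L)S^2/2}\,\hat R_k(S/L)\,,\qquad|c|=2\pi\,.
\end{equation}

\begin{lemma}
  \label{lem:row}
  The function $X_k$ is bounded and holomorphic in the strip, and it extends strongly continuously to the real axis. For a suitable phase of $c$ and for real $S$,
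  \[
    \|X_k(S)\|\le1\,,\qquad X_k(0)=1\,,\qquad X_k(S)\Psi=\Psi+iS\Psi_k+o(S)\,,
  \]
  where $\langle\Psi,\Psi_k\rangle$ is real and at most $Q\log L+C$.
\end{lemma}

\begin{proof}
  We drop the index $k$. Let $U_j=\Phi(h_j-h_1)\dotsm\Phi(h_2-h_1)$ and $H_j=U_j^{-1}h_1U_j$. The unitary $U_j$ preserves Schwartz space and commutes with $h_l$ for $l>j$. Put $\pp=h_1$ and $\qq=h_{j+1}-h_1$. Then $U_j$ conjugates the triple $(H_j,h_{j+1},H_{j+1})$ to $(\pp,\ \pp+\qq,\ \Phi(\qq)^{-1}\pp\,\Phi(\qq))$. By \eqref{eq:pent} and induction, $H=H_L$ satisfies
  \begin{equation}
    \label{eq:add}
    \Phi(h_1+y)^{-1}\dotsm\Phi(h_L+y)^{-1}=\Phi(H+y)^{-1}\,,\qquad y\in\R\,.
  \end{equation}

  We first bound the mean of $H$. Let $F(q)$ lie in the domains of $e^{\pi\bb\pp}$ and $e^{\pi\bb(\pp+\qq)}$. This means that $F$ and $e^{\pi iq^2}F$ lie in the Hardy space of the strip $-\bb/2<\Im q<0$. In that strip $|\Phi(q)|\le C(1+|e^{\pi iq^2}|)$, so $\Phi F$ lies in the Hardy space too. By \eqref{eq:Phi}, $|\Phi(q-i\bb/2)|^2=1+e^{2\pi\bb q}$ for real $q$. Hence
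  \[
    \|e^{\pi\bb\pp}\Phi(\qq)F\|^2=\|e^{\pi\bb\pp}F\|^2+\|e^{\pi\bb(\pp+\qq)}F\|^2\,.
  \]
  Induction and Lemma~\ref{lem:weyl}(b) give $\|e^{\pi\bb H}\Psi\|^2=\sum_l\|e^{\pi\bb h_l}\Psi\|^2\le CL^{1+\bb^2}$. By Jensen's inequality,
  \begin{equation}
    \label{eq:mean}
    2\pi\langle\Psi,H\Psi\rangle\le Q\log L+C\,.
  \end{equation}

  Let $\Phi_\eta(y)$ denote the integral \eqref{eq:FT} with $a_1=a_3=\eta$, and let $\bar h=L^{-1}\sum h_l$. By Lemma~\ref{lem:weyl}(a), with $S=\sum t_l$,
  \[
    e^{2\pi it_1h_1}\dotsm e^{2\pi it_Lh_L}=e^{\pi i(S^2-\sum t_l^2)/2}\,e^{2\pi i\sum t_lh_l}\,.
  \]
  Substituting $t_l=s_l+S/L$, we obtain the absolutely convergent integral
  \[
    \Phi_\eta(h_1+y)\dotsm\Phi_\eta(h_L+y)
    =\int_\R e^{2\pi iSy+2\pi\eta S+\pi i(1+1/L)S^2/2}\;e^{\pi iS\bar h}\hat R(S/L+i\eta)e^{\pi iS\bar h}\,dS\,.
  \]
  As $\eta\downarrow0$, the left side stays bounded by \eqref{eq:small}. By \eqref{eq:add} it converges strongly to $c_0^L\Phi(H+y)^{-1}$. Take the Fourier transform in $y$ and use \eqref{eq:FT} once more. This gives
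  \[
    \hat R(S/L+i0)=c_0^{L-1}e^{\pi i(1-1/L)S^2/2}\,\varphi(S+i0)\;e^{-\pi iS\bar h}e^{2\pi iSH}e^{-\pi iS\bar h}
  \]
  as distributions in $S$, between Schwartz vectors. (Test vectors that depend smoothly on $S$ are allowed, as one sees by expanding them in Fourier integrals.)

  The boundary value of $X$ is therefore $\nu(S)e^{-\pi iS\bar h}e^{2\pi iSH}e^{-\pi iS\bar h}$, where $\nu(S)\doteq2\pi S\varphi(S)e^{\pi QS/2-S^2}$. By \eqref{eq:Phi}, $|\varphi(S)|^{-2}=(1-e^{2\pi\bb S})(1-e^{2\pi S/\bb})$, so
  \[
    |\nu(S)|^2=\frac{\pi^2S^2e^{-2S^2}}{\sinh(\pi\bb S)\sinh(\pi S/\bb)}\le1\,.
  \]
  Choose $c$ so that $\nu(0)=1$. Then $\nu'(0)$ is imaginary and depends only on $\bb$. We have $\Psi_k=(2\pi(H-\bar h)-i\nu'(0))\Psi$, so \eqref{eq:mean} gives the bound on $\langle\Psi,\Psi_k\rangle$.

  Finally, \eqref{eq:Rk} shows that $\|\hat R(S/L)\|$ grows at most polynomially in $|S|$ and $1/\Im S$. Convolve a matrix element of $X$ with a mollifier in $\Re S$. The result is continuous on the closed strip and decays at infinity, so the maximum principle bounds it independently of the mollifier. Thus $X$ is bounded. It is then the Poisson integral of its boundary values, which are strongly continuous.
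\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
  Let $\mathcal X=\prod_{k\text{ even}}X_k\prod_{k\text{ odd}}X_k$ and $\gamma=\sum_k\langle\Psi,\Psi_k\rangle$. Define $\lambda_N$ and $\xi$ by
  \[
    e^{\sigma\lambda_N}=\max_{\Im S=\sigma}\|\mathcal X(S)^N\|\,,\qquad
    \xi(S)=e^{i\lambda_NS}\langle\Psi,\mathcal X(S)^N\Psi\rangle\,.
  \]
  Then $|\xi|\le1$ on both edges of the strip, and hence inside it. For real $S\to0$, Lemma~\ref{lem:row} gives
  \[
    (\xi(S)-1)/S\to i(\lambda_N+N\gamma)\,.
  \]
  This quotient is in the Smirnov class and has bounded boundary values. So it is their Poisson integral, and the same limit holds along the imaginary axis. Since $|\xi|\le1$, we conclude that $\lambda_N\ge-N\gamma$.

  The sets $\{\Im S=\sigma,\ \|\mathcal X(S)^N\|\ge e^{-N\sigma\gamma}\}$ for $N=1,2,4,\dots$ are thus nonempty, compact and nested. At a common point $S=t+i\sigma$, the spectral radius of $\mathcal X(S)$ is at least $e^{-\sigma\gamma}$.

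  Take $\alpha=\iota(\epsilon)$ with $\epsilon=2\pi\sigma/QL$, and $u=(t/L,-t/L,0)$, so that $\zeta_1=S/L$. The scalar in \eqref{eq:X}, times the factor $e^{-2\pi a_3t}$ from \eqref{eq:hol}, is bounded uniformly in $t$ and $L$. By Lemma~\ref{lem:weyl}(c), the diagonal transfer matrix $\mathcal T$ built from $g_{\alpha,u}$ therefore has spectral radius at least $(C_\sigma L^{\sigma Q})^{-2M}$. Here $C_\sigma$ is independent of $L$ and $M$, and locally bounded in $\sigma$. By Lidskii's trace theorem, this spectral radius equals $\limsup_N|\Tr\mathcal T^N|^{1/N}$.

  Now slice the same periodic lattice into $L$ layers perpendicular to $e_1$, each of $2MN$ cubes. Estimating two of the layers in the Hilbert--Schmidt norm, we get
  \[
    |\Tr\mathcal T^N|=|\Tr T^L|\le\|T\|^{L-2}\,\|g_\alpha\|_\infty^{4MN}\,.
  \]
  Let $N\to\infty$ and then $M\to\infty$, and use \eqref{eq:Tupper}:
  \[
    (L-2)f(\alpha)\ge-\sigma Q\log L-2\log\|g_\alpha\|_\infty-\log C_\sigma\,.
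  \]
  As the pole of $\varphi$ at $0$ is simple, $\|g_{\iota(\epsilon)}\|_\infty=O(1/\epsilon)$. Fix $\sigma_0>0$. For small $\epsilon$, choose an odd $L$ with $\sigma=QL\epsilon/2\pi\in[\sigma_0,\sigma_0+1]$. Then
  \[
    \liminf_{\epsilon\to0}\frac{f(\iota(\epsilon))}{\epsilon\log(1/\epsilon)}\ge-\frac Q{2\pi}\Bigl(Q+\frac2{\sigma_0}\Bigr)\,,
  \]
  and $\sigma_0$ is arbitrary.
\end{proof}

\subsection{Subharmonicity and the upper bound}

Parametrize the angles by the shape parameter $z$ in the upper half-plane:
\[
  \alpha(z)=\bigl(\arg z,\ \arg(1-1/z),\ -\arg(1-z)\bigr)\,.
\]
Then $\alpha(e^{i\theta})=\iota(\theta)$. The volume is the Bloch--Wigner function \cite{Za},
\begin{equation}
  \label{eq:BW}
  \Vol(\alpha(z))=\Im\operatorname{Li}_2(z)+\arg(1-z)\log|z|\,,
\end{equation}
and it tends to zero on $\R\cup\{\infty\}$. Define $E=-f-\kappa\Vol$. Our goal is to show that $E=0$.

\begin{proposition}
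  \label{prop:super}
  The function $E$ is finite, continuous, nonnegative and superharmonic in $z$.
\end{proposition}

\begin{proof}
  Let $f_n(\alpha)=n^{-3}\log\|Z_{\square_n}\|_\infty$. The partition function built from $G_\zeta$ is holomorphic in $\zeta$. By \eqref{eq:hol} and Lemma~\ref{lem:gauge}, it follows that
  \[
    f_n(\alpha)-2\pi a_3u_1
  \]
  is plurisubharmonic in $\zeta=u+ia$.

  On a complex line with real direction, $a_3u_1$ is harmonic. Hence $f_n$ is convex in $\alpha$, and so is its limit $f$. By Proposition~\ref{prop:thin}, $f$ is finite somewhere in the open triangle of angles, and therefore everywhere. So $f$ is continuous and $f_n\to f$ locally uniformly.

  Next restrict to the holomorphic curve
  \[
    \zeta=\frac Q{2\pi}\bigl(\log z,\ \log(1-1/z),\ -\log(1-z)\bigr)\,.
  \]
  On it, $-2\pi a_3u_1=\kappa\arg(1-z)\log|z|$. By \eqref{eq:BW}, this differs from $\kappa\Vol$ by a harmonic function. So $E$ is superharmonic.

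  It remains to show that $f\le0$. For then $E\ge-\kappa\Vol$, and the minimum principle gives $E\ge0$.

  View the weight of the cube with center $c$ as an operator on $L^2([0,1])$, from the spin at $c-b_1/2$ to the spin at $c+b_1/2$, controlled by its other four spins. By \eqref{eq:g}, its singular values are $|\psi_\alpha(v_1+m)|$. Order the cubes by the $b_1$-coordinate of their centers in the basis $b_1,b_2,b_3$. Assign one copy of $L^2([0,1])$ to each maximal string of sites linked in the direction $b_1$ by cubes of $\Omega$. Then $\int Z_\Omega e^{ik\cdot x}dx$ is a matrix element, between unit vectors, of the ordered product of these controlled operators and of multiplications by phases. Hence
  \[
    f(\alpha)\le\log\|\psi_\alpha\|_\infty\,.
  \]
  We have $\psi_\alpha(x)=e^{2\pi a_3x}/\Phi(x-ia_2-ia_3)$, so \eqref{eq:small} gives $\limsup f\le0$ as $\alpha\to(\pi,0,0)$. By Lemmas~\ref{lem:local}(a) and~\ref{lem:gauge}, $f$ is invariant under cyclic permutations of the angles. The same bound thus holds at all three corners of the triangle, and convexity gives $f\le0$.
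\end{proof}

\subsection{The \texorpdfstring{$2$--$3$}{2-3} move for large tetrahedra}

Milnor \cite{M} computed $\Vol$ by cutting an ideal tetrahedron into pieces of isosceles ones. His formulas read $\Vol(\iota(\theta))=2\Lambda(\theta/2)$ and
\begin{equation}
  \label{eq:Milnor}
  2\Vol(\alpha)=\sum_k\Vol(\iota(2\alpha_k))\,.
\end{equation}
For $f$ we obtain an inequality. The combinatorics in the proof is that of the $\mathrm{PGL}_n$ flip and its $2$--$3$ move \cite{FG,DGG}.

\begin{proposition}
  \label{prop:23}
  If all $\alpha_k<\pi/2$, then $2f(\alpha)\le\sum_kf(\iota(2\alpha_k))$.
\end{proposition}

\begin{proof}
  Place spins at the points $p=(p_0,\dots,p_4)\in\Z_{\ge0}^5$ with $\sum p_i=n$. For $r\in\Z_{\ge0}^5$ with $\sum r_i=n-2$, let $B_k(r)$ be $B_k$ evaluated at $x_{ij}=x_{r+e_i+e_j}$. For each $k$, the product $\mathbf B_k=\prod_{r_k=0}B_k(r)$ is the Boltzmann weight of a copy of $\Delta_n$ with cube weight $B_k$. We claim that
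  \begin{equation}
    \label{eq:big}
    \int\mathbf B_0\mathbf B_4\doteq\int\mathbf B_1\mathbf B_2\mathbf B_3\,.
  \end{equation}
  Here the spins with $p_0p_4=p_1p_2p_3=0$ are fixed, and all other spins that occur are integrated over $[0,1]$.

  Call $r_0+r_4$ the \emph{level} of $r$. Let the $j$-th integrand consist of
  \begin{itemize}
  \item the factors of $\mathbf B_1\mathbf B_2\mathbf B_3$ of level less than $j$;
  \item $B_0(r)B_4(r)$ for every $r$ of level $j$; and
  \item the factors of $\mathbf B_0\mathbf B_4$ of level greater than $j$.
  \end{itemize}
  The cases $j=0$ and $j=n-1$ are the two sides of \eqref{eq:big}.

  To pass from $j$ to $j+1$, apply Lemma~\ref{lem:local}(b) at every $r$ of level $j$. The integration spin $x_{r+e_0+e_4}$ has not occurred before. Among the new factors $B_k(r)$, $k=1,2,3$, those with $r_k=0$ belong to $\mathbf B_k$. The others form triples $\prod_{k=1}^3B_k(t+e_k)$, where $t$ has level $j$ and $\sum t_i=n-3$. The spin $x_{t+e_1+e_2+e_3}$ is integrated, and it occurs only in this triple.

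  Each $B_k$ is unchanged when opposite edges are exchanged. (This is the transposition symmetry used in \cite{Y}.) So we may apply Lemma~\ref{lem:local}(b) to the spins $x_{ij}=x_{t+\sum_{m\ne i,j}e_m}$. It replaces the integral of the triple by $B_0(t+e_0)B_4(t+e_4)$. These are exactly the missing factors of level $j+1$, and \eqref{eq:big} follows.

  Now take the fixed spins to be symmetric under $p_0\leftrightarrow p_4$. The left side of \eqref{eq:big} becomes the integral of $|Z_{\Delta_n}|^2$ over the spins inside the common face. Averaging over the fixed spins, and using Lemma~\ref{lem:gauge} for $\tilde g$, we obtain
  \[
    \|Z_{\Delta_n}(\alpha)\|_2^2\le\prod_k\|Z_{\Delta_n}(\iota(2\alpha_k))\|_\infty\,.
  \]
  Lemma~\ref{lem:limit} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}

\begin{proof}[Proof of (i)]
  Put $I(\theta)=E(e^{i\theta})$. Since $\Vol(\iota(\epsilon))\sim\epsilon\log(1/\epsilon)$, Propositions~\ref{prop:thin} and~\ref{prop:super} give
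  \begin{equation}
    \label{eq:little}
    I(\epsilon)=o(\epsilon\log(1/\epsilon))\,.
  \end{equation}
  Proposition~\ref{prop:23} and \eqref{eq:Milnor}, at $\alpha=\iota(\epsilon)$, give
  \begin{equation}
    \label{eq:dyadic}
    2I(\epsilon)\ge I(2\epsilon)+2I(\pi-\epsilon)\,,\qquad0<\epsilon<\pi/2\,.
  \end{equation}

  Suppose that $E$ is not identically zero. Then it is positive everywhere, by the strong minimum principle. Outside the disc $|z-2i|\le1/2$, it dominates a positive multiple of the Green function $\log|(z+2i)/(z-2i)|$. So there is $c>0$ with $I(\pi-\epsilon)\ge c\epsilon$ for $\epsilon\le1$. By \eqref{eq:dyadic},
  \[
    \frac{I(\epsilon)}{\epsilon}\ge\frac{I(2\epsilon)}{2\epsilon}+c\,.
  \]
  Hence $I(2^{-j})\ge cj2^{-j}$, which contradicts \eqref{eq:little}. Thus $f=-\kappa\Vol$, and (i) follows from Lemma~\ref{lem:limit}.
\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
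  The upper bound in (ii) is \eqref{eq:Tupper}. The upper bound in (iii) holds because $|Z_{L,M,N}|$ is at most the supremum norm for the corresponding box.

  For the lower bounds we first allow arbitrary twists $u\in V^P$. Let $\Omega=F_\Gamma\times[0,n)$. At each height, choose one site used by $\Omega$ in each class modulo $\Gamma$. There are $o(|P|)$ other sites at that height. Fix the difference, in $[-1,1]$, between each of their spins and the spin of its representative. What remains of $\int Z_\Omega e^{ik\cdot x}dx$ is a matrix element of a product of $n$ operators $T(\alpha,u)$ and of multiplications by functions bounded by $1$. By Lemma~\ref{lem:limit},
  \begin{equation}
    \label{eq:Tlower}
    \liminf_{\Gamma\to\infty}|P|^{-1}\log\sup_{u\in V^P}\|T(\alpha,u)\|\ge f(\alpha)\,.
  \end{equation}

  Adding $\partial\xi+\partial'\eta$ to $u$ translates $x$ and $y$ and multiplies the kernel by phases depending on $x$ or $y$ alone. By \eqref{eq:qp} and \eqref{eq:orth}, integer translations also produce only such phases. So $\|T(\alpha,u)\|$ is unchanged. On a Fourier mode where the shifts have eigenvalues $t_1$ and $t_2$,
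  \[
    \partial\wedge\partial'=(t_1-t_2)(1-t_1)(1-t_2)\,.
  \]
  We can therefore remove every mode of $u$ on which this product is nonzero. If $|P|$ is prime and $e_1,e_2,e_1-e_2\notin\Gamma$, only the constant mode remains. This proves (ii).

  For (iii), take $\Gamma=L\Z\times M\Z$ with $L$ and $M$ large and coprime. The remaining twists have the form $u_{(l,m)}=u_l+u'_m$. Fix $\eta>0$. By \eqref{eq:Tlower}, some such twist has $\|T\|\ge e^{(f-\eta)LM}$. This $T$ is normal by Theorem~\ref{thm:comm}, so $|\Tr T^N|\ge e^{(f-2\eta)LMN}$ for infinitely many $N$.

  Slice this periodic lattice into layers $T_l$ perpendicular to $e_1$. Then
  \[
    |\Tr T^N|\le\max_l\|T_l\|^{L-2}\,\|g_\alpha\|_\infty^{2MN}\,.
  \]
  For large $L$, some $T_l$ thus has norm at least $e^{(f-3\eta)MN}$. Its twist depends only on $m$, so it is normal too. Stack copies of $T_l$ and slice perpendicular to $e_2$. In the same way we obtain a layer with constant twist whose logarithmic norm per cube is at least $f-5\eta$. Stacking copies of this layer gives arbitrarily large periodic lattices with constant twist and with $\log|Z|$ per cube at least $f-6\eta$.
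\end{proof}

\section{Conclusions}

We have shown that Teichm\"uller TQFT defines an integrable three-dimensional lattice model with nontrivial spectral parameters, and that the free energy of this model is a hyperbolic volume. The invertibility and nondegeneracy hypotheses of \cite{SSWY} are replaced by normality, which we proved directly. Our results concern the one-tetrahedron weight of \cite{Y}. We make no claim about the bipartite model with line defects of \cite{SSWY}.

Some questions remain. For rectangular periodic lattices we have determined only the upper limit, since the weights are complex and eigenvalues of equal modulus may cancel in a trace. For nonreal $\bb$ with $|\bb|=1$ we have proved integrability but not the free energy formula, because the trial state estimate uses that $\bb$ is real. We have also not determined the multiplicities of the joint spectrum. Finally, it would be interesting to prove the formulas announced in \cite{BKMS} by the method of section~\ref{sec:free}.

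\end{document}
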